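\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\tp}{{\rm top}}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\begin{document}
\title{Permutations of the Haar system\\ with coefficients in a UMD space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.F.X. M\"uller proved that a permutation of the Haar system induces an isomorphism on dyadic BMO exactly when it changes Carleson constants by a bounded factor. We show that the same condition yields an isomorphism on $\BMO_X$ and on $L^p_X$, $1<p<\infty$, for every UMD space $X$. The case of length preserving permutations solves the extension problem of A.~Kamont and M\"uller. The main step is a proof of their conjecture on supporting trees.
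\end{abstract}

We write $\cD$ for the half-open dyadic intervals in $[0,1)$ and $h_I$ for the Haar function with $|h_I|=1_I$. The union of a collection $\cB\subset\cD$ is $\cB^*$, its maximal members form $\max\cB$, and its Carleson constant is
$$\CC(\cB)=\sup_{J\in\cD}\frac1{|J|}\sum_{I\in\cB,\ I\subset J}|I| .$$
Let $X$ be a Banach space. A permutation $\pi$ of $\cD$ acts on $X$-valued functions of mean zero by
$$T_\pi(xh_I)=xh_{\pi(I)},\qquad
T_{p,\pi}\Big(\frac{xh_I}{|I|^{1/p}}\Big)=\frac{xh_{\pi(I)}}{|\pi(I)|^{1/p}}\qquad(x\in X).$$
For scalar coefficients, M\"uller \cite{M1} proved that $T_\pi$ is an isomorphism on BMO if and only if there is $M$ with
\begin{equation}\label{carl}
M^{-1}\CC(\cB)\le\CC(\pi(\cB))\le M\,\CC(\cB)\qquad\mbox{for all }\cB\subset\cD .
\end{equation}
Our main result, Theorem 3, says that (\ref{carl}) makes $T_\pi$ an isomorphism on $\BMO_X$, and $T_{p,\pi}$ an isomorphism on $L^p_X$, for {\em every} UMD space $X$.

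The scalar theory was extended to bounded operators in \cite{M2} and to all $H^p$, $0<p<2$, in \cite{GMP}. For vector coefficients, Geiss and M\"uller \cite{GM} and M\"uller \cite{M3} proved extrapolation theorems. These assume a vector valued estimate for one exponent. Whether the scalar condition supplies such an estimate was left open, even for permutations that preserve length. We treat these first, and then reduce the general case to them.

Let $\cF\subset\cD$, and let $\tau:\cF\to\cD$ be injective with
\begin{equation}\label{sem}
|\tau(I)|=|I|,\qquad K^{-1}|\cB^*|\le|\tau(\cB)^*|\le K|\cB^*|\qquad(I\in\cF,\ \cB\subset\cF).
\end{equation}
This is the condition of Semyonov \cite{SS}, imposed on both $\tau$ and $\tau^{-1}$. It characterizes the length preserving permutations that give isomorphisms on scalar $L^p$, $p\neq2$. Put $N=(2K)^{cK^2}$, where $c$ is a large absolute constant. We do not claim that this dependence on $K$ is optimal.

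\begin{theorem}
Assume (\ref{sem}). Let $1<p<\infty$, and let $X$ be a UMD space with UMD constant $\beta$ in $L^p$. Then for finitely supported $(x_I)_{I\in\cF}$ in $X$,
$$\Big\|\sum x_Ih_{\tau(I)}\Big\|_{L^p_X}\le N^4\beta^4\Big\|\sum x_Ih_I\Big\|_{L^p_X}.$$
\end{theorem}

A family of sets is {\em nested} if any two of its members are disjoint or one contains the other. Theorem 1 is a consequence of

\begin{theorem}
Assume (\ref{sem}). Then $\cF$ splits into at most $N$ classes, each of which has a {\em supporting tree}: a nested family of measurable sets $A_I\subset[0,1)$, indexed by the class, with
$$|A_I|\le N|I|,\qquad|A_I\cap I|\ge|I|/N,\qquad|A_I\cap\tau(I)|\ge|I|/N .$$
\end{theorem}

Theorems 1 and 2 prove Conjectures 1.1 and 1.2 of Kamont and M\"uller \cite{KM}, who verified them for a class of shifts. The passage from supporting trees to vector valued estimates is taken from \cite{KM} and builds on work of Figiel \cite{F}. We repeat it since we shall need (\ref{stein}) again.

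\head{Proof of Theorem 1:}
With independent random signs $r_j$ put
$$\rn{x_j1_{A_j}}_p=\Big(\mathbb E\Big\|\sum_jr_jx_j1_{A_j}\Big\|^p_{L^p_X}\Big)^{1/p}.$$
By the UMD property, $\|\sum x_Ih_I\|_{L^p_X}$ and $\rn{x_I1_I}_p$ agree up to a factor $\beta$. If $(A_j)$ is a finite nested family, $G_j\subset A_j$ and $|G_j|\ge\sigma|A_j|>0$, then
\begin{equation}\label{stein}
\rn{x_j1_{G_j}}_p\le\rn{x_j1_{A_j}}_p\le\beta\sigma^{-1}\rn{x_j1_{G_j}}_p .
\end{equation}
Indeed, list the sets so that none strictly contains an earlier one. Then $A_j$ is an atom of the algebra generated by $A_1,\dots,A_j$, and the conditional expectation of $1_{G_j}$ on this algebra is $(|G_j|/|A_j|)1_{A_j}$. Now use the contraction principle and Bourgain's version of Stein's inequality \cite[Theorem 4.2.23]{HNVW}. The latter says that replacing functions $f_j$ by their conditional expectations on an increasing sequence of $\sigma$-algebras increases $(\mathbb E\|\sum r_jf_j\|_{L^p_X}^p)^{1/p}$ by a factor at most $\beta$.

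On each class of Theorem 2, two applications of (\ref{stein}) give
$$\rn{x_I1_{\tau(I)}}_p\le\beta N\rn{x_I1_{A_I}}_p\le\beta^2N^3\rn{x_I1_I}_p .$$
It remains to sum over the classes.\qed

To prove Theorem 2 we work with the squares $I\times\tau(I)$. Let $U=[0,1)^2$. A dyadic square $R=R_1\times R_2\subset U$ has side $\ell(R)=|R_1|=|R_2|$. For $i=1,2$, an interval $I$ and a collection $\cB$ of squares, put
$$[I]_i=\{x\in U:x_i\in I\},\qquad S_i(\cB)=\bigcup_{b\in\cB}b_i .$$

\begin{definition}
\begin{enumerate}
\item A {\em system} is a finite nonempty collection $\cA$ of squares $I\times\tau(I)\neq U$, where $\tau$ satisfies (\ref{sem}). We put
$$\kappa(\cA)=\max_{\emptyset\ne\cB\subset\cA}\frac{|S_2(\cB)|}{|S_1(\cB)|},\qquad\mbox{so that }1\le\kappa(\cA)\le K .$$
\item A {\em $\delta$-tree} for $\cA$ consists of a Borel measure $\mu$ on $U$, whose two marginals are dominated by Lebesgue measure, and Borel sets $A_a\subset U$, $a\in\cA$, with the following properties.
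\begin{itemize}
\item[(T1)] If $a\ne b$, $\ell(b)\le\ell(a)$ and $A_a\cap A_b\ne\emptyset$, then $\ell(b)<\ell(a)$ and $A_b\subset A_a$. In this case we write $b\prec a$.
\item[(T2)] $\mu(A_a)\le\ell(a)$, and $\mu(A_a\cap[a_i]_i)\ge\delta\ell(a)$ for $i=1,2$.
\end{itemize}
\end{enumerate}
\end{definition}

The relation $\prec$ is a strict partial order, and the elements above any given element form a chain. A single square $a$ has a $1$-tree: take $A_a=a$ and let $\mu$ have density $\ell(a)^{-1}1_a$.

We use the following known fact, due to Verbitsky; see \cite[Theorem 1.3]{H}.

\begin{lemma}
Let $(I_j)$ be a countable family in $\cD$, repetitions allowed. Let $m_j\ge0$ satisfy $\sum_{I_j\subset J}m_j\le|J|$ for all $J\in\cD$. Then there are pairwise disjoint measurable sets $F_j\subset I_j$ with $|F_j|=m_j$.
\end{lemma}

We shall construct $\delta$-trees by induction on $\kappa$. The next lemma takes a system apart.

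\begin{lemma}
Let $\cA$ be a system and $L=5K^2$. There are a partition of $\cA$ into {\em blocks} $\cG$, dyadic squares $Q(\cG)$ strictly containing every member of $\cG$, and a measure $\nu$ on $U$, with the following properties. We write $Q(a)=Q(\cG)$ for $a\in\cG$.
\begin{enumerate}
\item[(a)] The measure $\nu$ has a bounded density which is at least $1$, and its marginals have densities at most $L$.
\item[(b)] Each block is a single square or satisfies $\kappa(\cG)\le\kappa(\cA)-1/(2K)$.
\item[(c)] $|S_i\{a:Q(a)\subset P\}|\le\nu(P)$ for every dyadic square $P$ and $i=1,2$.
\item[(d)] For $I\in\cD$ and $i=1,2$,
$$\sum_{\cG:\ \ell(Q(\cG))>|I|}|S_i\{a\in\cG:a_i\subset I\}|\le L|I| .$$
\end{enumerate}
\end{lemma}

\head{Proof:}
The sets $F_a=a_1\setminus\bigcup\{b_1:b\in\cA,\ b_1\subsetneq a_1\}$ partition $S_1(\cA)$. By (\ref{sem}), $\sum_{a_2\subset J}|F_a|\le K|J|$ for all $J\in\cD$. So Lemma 1 gives disjoint sets $G_a\subset a_2$ with $|G_a|=|F_a|/K$. Let $\nu_0$ have density $\sum|G_a|^{-1}1_{F_a\times G_a}$, the sum being over $F_a\ne\emptyset$. Its first marginal is Lebesgue measure on $S_1(\cA)$, and its second marginal has density at most $K$. Let $\nu$ be $4K\nu_0$ plus Lebesgue measure on $U$. Then (a) holds.

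Put $\rho(I,J)=\nu_0(I\times J)/|I|$. We give every dyadic square $R$ a {\em label} $\Lambda(R)\in\cD$ containing $R_2$, starting from $\Lambda(U)=[0,1)$. Let $\hat R$ be the parent of $R$.
\begin{itemize}
\item If $\rho(R_1,\Lambda(\hat R))\le1/2$, put $\Lambda(R)=\Lambda(\hat R)$.
\item Otherwise call $R$ a {\em reset}. Let $\Lambda(R)$ be the largest dyadic $J\supset R_2$ with $\rho(R_1,J)\le1/4$, or $R_2$ if there is no such $J$.
\end{itemize}
At a reset the label strictly shrinks, and
\begin{equation}\label{reset}
\rho(R_1,J)>1/4\qquad\mbox{for every dyadic }J\supsetneq\Lambda(R).
\end{equation}
For $a\in\cA$ let $\tp(a)$ be the dyadic square containing $a$ whose second side is $\Lambda(a)$. Call $a$ {\em regular} if $\rho(a_1,\Lambda(a))\le1/2$. The regular squares with a given top form a block. Every other $a$ has $\tp(a)=a$, and forms a block by itself. Let $Q(a)$ be the parent of $\tp(a)$, or $U$ if $\tp(a)=U$.

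{\em Proof of (b).} Let $\cB$ be a nonempty subset of a regular block with label $J$. Put $V=S_1(\cB)$ and $\cB'=\{a\in\cA:a_1\subset V\}$. Summing over the maximal first sides in $\cB$ gives $\nu_0(V\times J)\le|V|/2$, while $\nu_0(V\times[0,1))=|V|$. If $F_a$ meets $V$, then $a\in\cB'$. Hence the part of $\nu_0$ over $V$ is carried by $V\times S_2(\cB')$, and so $K|S_2(\cB')\setminus J|\ge|V|/2$. Since $S_2(\cB)\subset J\cap S_2(\cB')$ and $S_1(\cB')=V$, we obtain
$$|S_2(\cB)|+\frac{|V|}{2K}\le|S_2(\cB')|\le\kappa(\cA)|V| .$$

{\em Proof of (c).} For $P=U$ use $\nu(U)\ge1$. Let $Q(a)\subset P\ne U$. Then $\tp(a)\subsetneq P$, so there is a smallest reset $R\supset a$. It has label $\Lambda(a)$ and lies in $\tp(a)$. Thus $a_1\subset R_1\subset P_1$, and $\rho(R_1,P_2)>1/4$ by (\ref{reset}). Summing over the maximal such $R_1$ gives $|S_1\{a:Q(a)\subset P\}|\le4\nu_0(P)$. For $i=2$ apply (\ref{sem}).

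{\em Proof of (d).} Fix a dyadic square $P$ and write $\cB(P)=\{b\in\cB:b\subset P\}$. We first show that
\begin{equation}\label{local}
\sum_{\cG:\ \ell(Q(\cG))>\ell(P)}|S_1(\cG(P))|\le4|S_1(\cA(P))| .
\end{equation}
Call a label {\em outer} if it contains $P_2$, and let $R\subsetneq P$. The label of $R$ can be outer only if that of $\hat R$ is. If $R$ is a reset, its label is outer exactly when $\rho(R_1,P_2)\le1/4$, and it is then the largest $J\supset P_2$ with $\rho(R_1,J)\le1/4$. By induction, for $R\subset P$ the first side $R_1$ determines whether $\Lambda(R)$ is outer, and determines $\Lambda(R)$ when it is. In that case we call $\Lambda(R)$ the label of $R_1$.

Let ${\cal S}$ consist of the first sides of the resets $R\subsetneq P$ with outer label. If $I\in{\cal S}$ has label $J$, then $\rho(I,J)\le1/4$, whereas $\rho(I',J)>1/2$ for the maximal $I'\in{\cal S}$ with $I'\subsetneq I$. These $I'$ therefore cover at most half of $I$. Hence $\CC({\cal S})\le2$.

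A regular block $\cG$ that contributes to (\ref{local}) has a top containing $P$. So its label is outer and determines the block. Let $I_0$ be maximal among the first sides in $\cA(P)$. If $a\in\cG(P)$ and $a_1\subset I_0$, then $a_1$ lies in an interval with the label of $\cG$ which is either $I_0$ or a member of ${\cal S}$ inside $I_0$. The regular blocks thus contribute at most $3|I_0|$ inside $I_0$. The only other block that can contribute is $\{P\}$. This proves (\ref{local}).

Now sum (\ref{local}) over the dyadic squares $P\subset[I]_i$ of side $|I|$. By (\ref{sem}), for either value of $i$ the left side of (d) is at most $4K\sum_P|S_{3-i}(\cA(P))|$. The sets $S_{3-i}(\cA(P))$ are disjoint, and their union $S_{3-i}\{a:a_i\subset I\}$ has measure at most $K|I|$.\qed

\head{Comment}
By (b), about $2K^2$ rounds of Lemma 2 leave only single squares. The difficulty is to return from the blocks to $\cA$, since arbitrarily many blocks may lie over one point. We shall rebuild all their trees inside the one measure $\nu$. A block borrows mass at the scales of its members and releases it at the scale of $Q(\cG)$. Property (d) limits the mass on loan at each scale. Property (c) limits the mass that is released far from where it was borrowed.

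\begin{lemma}
In the situation of Lemma 2, suppose that every block has a $\delta$-tree, and that any two different side lengths in $\cA$ differ by a factor at least $16/\delta$. Then $\cA$ has a $10^{-5}K^{-6}\delta$-tree.
\end{lemma}

\head{Proof:}
Let $(\mu_\cG,(B_a)_{a\in\cG})$ be the tree of the block $\cG$. In this proof $b\prec a$ means that $a$ and $b$ lie in the same block and are so related in its tree. Put
$$\varepsilon=\frac1{100L^2},\qquad\eta=\frac{\varepsilon\delta}8 .$$
Let $P_i(a)$ be the smallest dyadic square $P\supset Q(a)$ with $\nu([a_i]_i\cap P)\ge\ell(a)/2$. It exists because $U$ qualifies. Put $W_i(a)=[a_i]_i\cap P_i(a)$. This is a union of dyadic squares of side $\ell(a)$.

We maintain a finite partition of $U$ into {\em pieces}, each with a dyadic square as its {\em home}. Mass means $\nu$-measure. Let $\ell_0$ be the least side in $\cA$. At the start, the pieces are the dyadic squares of one fixed side less than $\ell_0$, so small that each has mass at most $\eta\ell_0^2$. Each is its own home.

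We treat the squares $a\in\cA$ one at a time, in order of increasing side. To treat $a$, first merge the sets $A_b$, $b\prec a$, into one piece $A_a$ with home $Q(a)$. It may be empty at this stage. Then do the following for $i=1$ and for $i=2$. If
$$\nu(A_a\cap[a_i]_i)<\eta\ell(a),$$
call $a$ {\em $i$-deficient}, and add admissible pieces to $A_a$, one by one, until their total mass is at least $4\eta\ell(a)$. We say that $a$ {\em takes} these pieces {\em in direction $i$}.

To define admissibility, let $R$ be a dyadic square with $\ell(R)\ge\ell(a)$. Let $d_i(R)$ be the sum of the masses of the pieces taken so far in direction $i$, from a home contained in $R$, by squares $b$ with $Q(b)\not\subset R$. A piece $Z$ is {\em admissible} if its home lies in a dyadic square $R\subset W_i(a)$ of side $\ell(a)$ and
\begin{equation}\label{adm}
\nu(Z\cap R)\ge\tfrac12\nu(Z),\qquad\nu(Z)\le\eta\ell(a),\qquad d_i(R)+\nu(Z)\le\tfrac18\nu(R).
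\end{equation}

A piece with home $Q(a)$ cannot be taken by a square of side less than $\ell(Q(a))$. Together with the chain property of $\prec$, this shows that the sets $A_b$ with $b$ maximal below $a$ are still pieces when we reach $a$. So the initial merging makes sense, and it changes the home of no point. It also shows that the pieces taken by members of one block are pairwise disjoint.

We must prove that an admissible piece is available whenever one is needed. Let $m_i(b)$ be the mass taken so far by $b$ in direction $i$. By (\ref{adm}), $m_i(b)\le5\eta\ell(b)$. The next two claims hold at every moment that the construction reaches.

\begin{claim}
We have $\nu(A_a)\le2\varepsilon\ell(a)$, and for $I\in\cD$
\begin{equation}\label{long}
\sum\{m_i(b):b_i\subset I,\ \ell(Q(b))>|I|\}\le\varepsilon L|I| .
\end{equation}
\end{claim}
{\bf Proof:}
Write $b\prec_ia$ if $b\prec a$ and $b_i\subset a_i$. Let $a$ be $i$-deficient. Each $i$-deficient $b\prec_ia$ had already contributed mass at least $2\eta\ell(b)$ to $A_a\cap[a_i]_i$ when $a$ was tested. So the sides of these $b$ sum to at most $\ell(a)/2$.

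Let $\cB$ be a set of $i$-deficient squares in a block $\cG$, and let ${\cal M}$ consist of its $\prec_i$-maximal members. The sets $B_b\cap[b_i]_i$, $b\in{\cal M}$, are disjoint by (T1). Hence
$$\sum_{b\in\cB}m_i(b)\le5\eta\cdot\frac32\sum_{b\in{\cal M}}\ell(b)\le\varepsilon\,\mu_\cG\Big(\bigcup_{b\in\cB}B_b\cap[b_i]_i\Big).$$
If all members of $\cB$ are $\preceq a$, the right side is at most $\varepsilon\ell(a)$. This gives the first assertion, since $A_a$ consists of the pieces taken by the squares $b\preceq a$. The right side is also at most $\varepsilon|S_i(\cB)|$, and (d) gives (\ref{long}).\qed

For a dyadic square $P$ let
$$\cE_i(P)=\{b:Q(b)\subset P,\ \nu([b_i]_i\cap P)<\ell(b)/2\}.$$
The minimality of $P_i(b)$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $Q(b)\subset P$, and $b$ takes in direction $i$ a piece whose home is not contained in $P$, then $b\in\cE_i(P)$.
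\end{itemize}

\begin{claim}
$\sum_{b\in\cE_i(P)}m_i(b)\le2\varepsilon L\,\nu(P)$.
\end{claim}
{\bf Proof:}
We use induction on $\ell(P)$; for small $P$ the sum is empty. Let $I$ run through the maximal intervals among the $b_i$, $b\in\cE_i(P)$. Then $|I|<\ell(P)$ and $\nu([I]_i\cap P)<|I|/2$. By (c), $\sum|I|\le\nu(P)$.

Consider the $b\in\cE_i(P)$ with $b_i\subset I$. Those with $\ell(Q(b))>|I|$ contribute at most $\varepsilon L|I|$, by (\ref{long}). Each of the others lies in $\cE_i(R)$ for a dyadic square $R\subset[I]_i\cap P$ of side $|I|$. By induction they contribute at most $2\varepsilon L\,\nu([I]_i\cap P)\le\varepsilon L|I|$. Now sum over $I$.\qed

\begin{claim}
Whenever $a$ needs a piece in direction $i$, an admissible piece exists.
\end{claim}
{\bf Proof:}
First note that $d_j(R)\le\nu(R)/8$ for $j=1,2$ and all $R$ of side $\ell(a)$. Indeed, (\ref{adm}) preserves this inequality for squares of the side being treated. It passes to a larger square $R$ because $d_j(R)\le\sum d_j(R')$, where $R'$ runs through the subsquares of $R$ of that side.

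Next we estimate $\sum d_i(R)$ over the dyadic squares $R\subset[a_i]_i$ of side $\ell(a)$. A square $b$ that contributes to $d_i(R)$ has $b_i\subset a_i$. Either $\ell(Q(b))>\ell(a)$, or $Q(b)$ lies in another such square $R'\ne R$. In the second case $b\in\cE_i(R')$ by $(*)$. So (\ref{long}), Claim 2 and (a) give
$$\sum_Rd_i(R)\le\varepsilon L\ell(a)+2\varepsilon L\,\nu([a_i]_i)\le3\varepsilon L^2\ell(a).$$
Since $\nu(W_i(a))\ge\ell(a)/2$, one of the squares $R\subset W_i(a)$ satisfies
$$d_i(R)\le6\varepsilon L^2\nu(R)=0.06\,\nu(R).$$

Fix this $R$, and let $Y$ be the union of the present pieces with home in $R$. At the start this union was $R$. A point can leave it only in a piece counted by $d_1(R)$ or $d_2(R)$. By $(*)$, a point can enter it only in a piece taken in some direction $j$ by a member of $\cE_j(R)$. Therefore
$$\nu(R\setminus Y)\le\tfrac14\nu(R),\qquad\nu(Y\setminus R)\le4\varepsilon L\,\nu(R)\le\tfrac14\nu(R).$$
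So some piece $Z$ with home in $R$ has at least half of its mass in $R$.

If $Z$ is an initial piece, then $\nu(Z)\le\eta\ell_0^2$, which is at most $\eta\ell(a)$ and at most $\varepsilon\nu(R)$. Otherwise $Z=A_b$ with $Q(b)\subset R$. Then $\ell(b)<\ell(a)$, so $\ell(b)\le\delta\ell(a)/16$. Also $\ell(b)\le\nu(R)$ by (c). Claim 1 now gives $\nu(Z)\le\eta\ell(a)$ and $\nu(Z)\le2\varepsilon\nu(R)$. In both cases (\ref{adm}) holds.\qed

We finish the proof of Lemma 3. There are finitely many pieces, so by Claim 3 the construction runs to its end. Pieces are never split, and $A_b$ cannot be absorbed by a square of side $\ell(b)$. This gives (T1). We also have $\nu(A_a)\le2\varepsilon\ell(a)$ and $\nu(A_a\cap[a_i]_i)\ge\eta\ell(a)$. So $\mu=\nu/L$ satisfies (T2) with constant $\eta/L=10^{-5}K^{-6}\delta$.\qed

\head{Proof of Theorem 2:}
Put $\theta=10^{-5}K^{-6}$, $n_0=\lceil2K^2\rceil$, $\delta=\theta^{n_0}$ and $k=\lceil\log_2(16/\delta)\rceil$. If $[0,1)\in\cF$, it forms a class by itself. Split the other intervals according to $\log_2|I|$ modulo $k$. Let $\cA$ be the possibly infinite collection of squares $I\times\tau(I)$ from one residue class.

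By Lemmas 2 and 3 and induction on $n\le n_0$, each system $\cA'\subset\cA$ with $\kappa(\cA')<1+n/(2K)$ has a $\theta^n$-tree. (For $n=0$ there is no such system.) Hence every system in $\cA$ has a $\delta$-tree. It remains to pass to all of $\cA$ and to subsets of $[0,1)$.

{\em A limit measure.}
Exhaust $\cA$ by increasing systems $\cA^n$ with $\delta$-trees $(\mu_n,(A^n_a))$. Let $\gamma_n$ be the mean of the images of $\mu_n$ under the two maps
$$x\mapsto(x_i,\{a\in\cA^n:x\in A_a^n\})\in[0,1]\times2^\cA,\qquad i=1,2 .$$
Pass to a subsequence along which $\gamma_n$ converges weakly to a measure $\gamma$, and along which the order relation of each pair of squares stabilizes. Denote the limit order by $\prec$.

A {\em branch} is a chain in $\cA$ that contains all elements above each of its members. The measure $\gamma$ is carried by pairs $(s,\xi)$ in which $\xi$ is a branch, since this property is defined by countably many clopen conditions. Let $\Xi_a$ be the set of branches containing $a$. Then $\Xi_b\subset\Xi_a$ if $b\prec a$, and these sets are disjoint if $a$ and $b$ are incomparable. The first marginal of $\gamma$ is dominated by Lebesgue measure. If $\lambda$ is the second marginal and $\sigma=\delta/2$, then
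\begin{equation}\label{limit}
\lambda(\Xi_a)\le\ell(a),\qquad\gamma(a_i\times\Xi_a)\ge\sigma\ell(a)\qquad(i=1,2).
\end{equation}
Say that $s$ {\em hits} $a$ if $s\in a_1\cup a_2$. Replace $\gamma$ by its image under $(s,\xi)\mapsto(s,\xi')$, where $\xi'$ is the smallest branch containing the members of $\xi$ hit by $s$. This preserves (\ref{limit}) and the first marginal. Now, for $\gamma$-almost every $(s,\xi)$ with $\xi$ infinite, $s$ hits infinitely many members of $\xi$.

{\em Infinite branches.}
Let $\xi(m)$ be the $m$-th largest member of an infinite branch $\xi$. Then $\Xi_{\xi(m)}$ is the atom containing $\xi$ in the partition of all branches by their first $m$ members. These partitions generate the Borel sets. By martingale convergence the limits
$$g_a(s)=\lim_{s\in I\in\cD,\ |I|\to0}\frac{\gamma(I\times\Xi_a)}{|I|},\qquad
u_I(\xi)=\lim_{m\to\infty}\frac{\gamma(I\times\Xi_{\xi(m)})}{\lambda(\Xi_{\xi(m)})}$$
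exist almost everywhere, for all $a\in\cA$ and $I\in\cD$. Let $\Gamma$ be the Borel set of pairs $(s,\xi)$ for which all these limits exist and $s$ hits infinitely many members of $\xi$. It carries the part of $\gamma$ on infinite branches.

Let $(s,\xi)\in\Gamma$. Applying (\ref{limit}) to the members of $\xi$ hit by $s$, we get
$$g_a(s)\ge\sigma\ \mbox{ for all }a\in\xi,\qquad u_I(\xi)\ge\sigma\ \mbox{ for all }I\ni s .$$
The $g_a$ belonging to disjoint sets $\Xi_a$ sum to at most $1$, and so do the $u_I$ belonging to disjoint intervals. Hence every section of $\Gamma$, in either variable, has at most $1/\sigma$ elements.

Join two distinct infinite branches if they are $\Gamma$-related to a common $s$. This graph has degree at most $\sigma^{-2}$, and it is Borel by the Lusin--Novikov theorem. A Borel graph of degree at most $d$ has a proper Borel colouring with $d+1$ colours \cite[Proposition 4.6]{KST}. Let $E_1,\dots,E_q$ be the colour classes, where $q\le\sigma^{-2}+1$. For $1\le j\le q$ put
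$$\cA_j=\{a\in\cA:\lambda(\Xi_a\setminus E_j)\le\sigma\ell(a)/2\},$$
$$A_a=\{s:(s,\xi)\in\Gamma\mbox{ for some }\xi\in\Xi_a\cap E_j\}\qquad(a\in\cA_j).$$
Each $s$ is related to at most one branch in $E_j$, so for fixed $j$ these sets are nested. Since $g_a\ge\sigma$ on $A_a$ and $\int g_a\le\ell(a)$, we have $|A_a|\le\ell(a)/\sigma$. Moreover
$$|A_a\cap a_i|\ge\gamma\big(\Gamma\cap(a_i\times(\Xi_a\cap E_j))\big)\ge\sigma\ell(a)/2 .$$
Thus each $\cA_j$ has a supporting tree.

{\em The remaining squares.}
Let $\cA_0=\cA\setminus(\cA_1\cup\dots\cup\cA_q)$. For $\lambda$-almost every $\xi\in E_j$, martingale convergence gives $\lambda(\Xi_{\xi(m)}\setminus E_j)/\lambda(\Xi_{\xi(m)})\to0$. So almost every branch contains only finitely many members of $\cA_0$.

For $b\in\cA_0$ let $\Omega_{b,i}$ be the set of pairs $(s,\xi)$ such that $b$ is the smallest member of $\xi\cap\cA_0$ hit by $s$, and $i$ is the least index with $s\in b_i$. These sets are disjoint, and $\Omega_{b,i}\subset b_i\times\Xi_b$. Lemma 1 therefore gives disjoint sets $F_{b,i}\subset b_i$ with $|F_{b,i}|=\gamma(\Omega_{b,i})$. Put
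$$A_a=\bigcup\{F_{b,i}:b\in\cA_0,\ b\preceq a,\ i=1,2\}\qquad(a\in\cA_0).$$
These sets are nested, and $|A_a|\le\lambda(\Xi_a)\le\ell(a)$. For $j=1,2$, almost every point of $a_j\times\Xi_a$ lies in some $\Omega_{b,i}$ with $b\preceq a$ and $b_i\subset a_j$. Hence $|A_a\cap a_j|\ge\sigma\ell(a)$.

We have used at most $k(\sigma^{-2}+2)+1$ classes. This number and $2/\sigma$ are at most $N$ when $c$ is large enough.\qed

We can now treat permutations that change lengths. The space $\BMO_X$ consists of the $f\in L^2_X$ of mean zero for which
$$\|f\|_{\BMO_X}^2=\sup_{J\in\cD}\frac1{|J|}\int_J\|f-f_J\|^2$$
is finite, where $f_J$ is the mean of $f$ over $J$.

\begin{theorem}
For a permutation $\pi$ of $\cD$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition (\ref{carl}) holds for some $M$.
\item[(ii)] $T_\pi$ is an isomorphism on $\BMO_X$ for every UMD space $X$.
\item[(iii)] $T_{p,\pi}$ is an isomorphism on the mean zero functions in $L^p_X$, for every $1<p<\infty$ and every UMD space $X$.
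\item[(iv)] For some $1<p<\infty$, $T_{p,\pi}$ is bounded in $L^p_X$ for every UMD space $X$.
\end{enumerate}
Under (i), the norms of these operators and of their inverses are bounded in terms of $M$, $p$ and the UMD constant of $X$.
\end{theorem}

What is new is that (i) implies the other three conditions. The converse implications are in \cite{M1} and \cite{M3}. As in \cite{M1,M2}, the quantity to be controlled is the ratio $|\pi(I)|/|I|$. Here we split $\cD$ by its exact value,
$$\cD^k=\{I\in\cD:|\pi(I)|=2^k|I|\}\qquad(k\in\mathbb Z),$$
and show that these classes occupy essentially disjoint sets.

\begin{lemma}
Assume (\ref{carl}), and put $n=\lceil\log_2(8M)\rceil$ and $M_1=4M^2n$. Then
\begin{equation}\label{scaled}
M^{-1}2^k|\cB^*|\le|\pi(\cB)^*|\le M2^k|\cB^*|\qquad(\cB\subset\cD^k),
\end{equation}
\begin{equation}\label{disj}
\sum_k|\{I\in\cD^k:I\subset J\}^*|\le M_1|J|\qquad(J\in\cD).
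\end{equation}
\end{lemma}

\head{Proof:}
Every collection satisfies $\sum_{I\in\cB}|I|\le\CC(\cB)|\cB^*|$. Both $\pi$ and $\pi^{-1}$ map disjoint collections to collections with Carleson constant at most $M$. Applying these two facts to $\max\cB$ and $\max\pi(\cB)$ gives (\ref{scaled}).

For (\ref{disj}), let each $\cB_k\subset\cD^k$ be a finite collection of disjoint subintervals of $J$, with only finitely many $\cB_k$ nonempty. It suffices to bound $\Sigma=\sum_k|\cB_k^*|$. Put
$$Y_k=\pi(\cB_k)^*,\qquad V_k=\bigcup_{l\le k-n}Y_l .$$
Call $I\in\cB_k$ {\em bad} if $V_k$ covers more than half of $\pi(I)$, and {\em good} otherwise. The images of the bad intervals in $\cB_k$ have total length at most $2M|V_k|$. Since $|Y_l|\le2^l|\cB_l^*|$,
$$\sum_{I\ {\rm bad}}|I|\le2M\sum_k\sum_{l\le k-n}2^{l-k}|\cB_l^*|\le4M2^{-n}\Sigma\le\Sigma/2 .$$
A point lies in at most $n$ of the sets $Y_k\setminus V_k$. So for $J'\in\cD$,
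$$\sum_{I\ {\rm good},\ \pi(I)\subset J'}|\pi(I)|\le2M\sum_k|J'\cap(Y_k\setminus V_k)|\le2Mn|J'| .$$
By (\ref{carl}), the good intervals have Carleson constant at most $2M^2n$. Hence $\Sigma/2\le2M^2n|J|$.\qed

\head{Proof of Theorem 3:}
Assume (i). The constants in $\lesssim$ and $\approx$ depend only on $M$, $p$ and $\beta$. Let $\cB\subset\cD$ be finite, let $\cB_k=\cB\cap\cD^k$, and let $x_I\in X$. For $I\in\cB_k$ put
$$m_I=\big|I\setminus\{I'\in\cB_k:I'\subsetneq I\}^*\big| .$$
Then $\sum_{I\in\cB_k,\,I\subset J}m_I=|\{I\in\cB_k:I\subset J\}^*|$. By (\ref{disj}) and Lemma 1 there are disjoint sets $F_I\subset I$, $I\in\cB$, with $|F_I|=m_I/M_1$. The sets $O_k=\bigcup_{I\in\cB_k}F_I$ are disjoint, and $|I\cap O_k|\ge|I|/M_1$ for $I\in\cB_k$. Using (\ref{stein}) first for $\cB$ and then for each $\cB_k$, we get
\begin{equation}\label{lp}
\rn{(x_I1_I)_{I\in\cB}}_p^p\approx\sum_k\rn{(x_I1_{I\cap O_k})_{I\in\cB_k}}_p^p\approx\sum_k\rn{(x_I1_I)_{I\in\cB_k}}_p^p .
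\end{equation}
The same argument applied to $\pi^{-1}$ shows that the two outer terms remain equivalent when $1_I$ is replaced by $1_{\pi(I)}$.

Now fix $k$. If $k\ge0$, dilate the images of the intervals in $\cD^k$ by $t\mapsto2^{-k}t$. If $k<0$, dilate the intervals themselves by $t\mapsto2^kt$. By (\ref{scaled}), the resulting map satisfies (\ref{sem}) with $K=M$. Theorem 1 therefore yields
\begin{equation}\label{main}
\rn{(x_I1_{\pi(I)})_{I\in\cB}}_p^p\approx\sum_k\rn{(x_I1_{\pi(I)})_{I\in\cB_k}}_p^p\lesssim\sum_k2^k\rn{(x_I1_I)_{I\in\cB_k}}_p^p .
\end{equation}
Replace $x_I$ by $|\pi(I)|^{-1/p}x_I$ and use (\ref{lp}). This shows that $T_{p,\pi}$ is bounded in $L^p_X$.

Next let $f=\sum x_Ih_I\in\BMO_X$ and $J\in\cD$, and suppose that $\pi(\cB)^*\subset J$. Summing over $\max\cB_k$ gives
$$\rn{(x_I1_I)_{I\in\cB_k}}_2^2\lesssim|\cB_k^*|\,\|f\|^2_{\BMO_X}.$$
We combine this with (\ref{main}) for $p=2$, with (\ref{scaled}), and with (\ref{disj}) for $\pi^{-1}$:
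$$\Big\|\sum_{I\in\cB}x_Ih_{\pi(I)}\Big\|_{L^2_X}^2\lesssim\sum_k|\pi(\cB_k)^*|\,\|f\|_{\BMO_X}^2\le M_1|J|\,\|f\|_{\BMO_X}^2 .$$
UMD spaces are reflexive, so the $L^2_X$-bounded martingale defining $T_\pi f$ converges. Hence $\|T_\pi f\|_{\BMO_X}\lesssim\|f\|_{\BMO_X}$. Since (i) also holds for $\pi^{-1}$, we have proved (ii) and (iii). Clearly (iii) implies (iv).

For completeness we include the converse implications. For scalar coefficients and finite $\cB$ we have $\|\sum_{I\in\cB}h_I\|_\BMO^2=\CC(\cB)$, so (ii) implies (i).

Assume (iv). Take $X=\ell^q(\cD)$ with $1<q<p$ and unit vectors $e_I$, and put $\alpha=p/q$. Let $\cB$ be finite with $\pi(\cB)^*\subset J$, and let $c_I=(|\pi(I)|/|I|)^{1/\alpha}$. Testing $T_{p,\pi}$ on $\sum_{I\in\cB}c_I^{1/q}e_Ih_I$ gives
$$\int\Big(\sum_\cB1_{\pi(I)}\Big)^\alpha\le C\int\Big(\sum_\cB c_I1_I\Big)^\alpha\le C'\,\CC(\cB)^{\alpha-1}\sum_\cB c_I^\alpha|I| .$$
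The second inequality is the dual form of the dyadic Carleson embedding theorem. The last sum equals $\sum_\cB|\pi(I)|$, and the left side is at least $|J|^{1-\alpha}(\sum_\cB|\pi(I)|)^\alpha$. Hence $\sum_\cB|\pi(I)|\le C''\CC(\cB)|J|$, which is the upper bound in (\ref{carl}). The lower bound follows in the same way from the adjoint $T_{p',\pi^{-1}}$.\qed

\head{Remark}
1) The class of UMD spaces cannot be enlarged in (iii). Geiss and M\"uller \cite[Example 3.1]{GM} give a permutation satisfying (\ref{sem}) which is bounded in $L^p_X$ only if $X$ is a UMD space.

2) By \cite{M2}, the upper bound in (\ref{carl}) alone characterizes boundedness on scalar BMO. That theorem does not extend to UMD spaces. For the corresponding failure in $L^p_X$ see \cite[Example 3.2]{GM}. Here is an example for $\BMO_X$.

Let $m$ be a power of $2$, and identify the intervals of length $m^{-j}$ with words of $j$ digits in base $m$. Let $\pi$ move the first digit of each word to the end, and let it fix all other intervals. Then $|\pi^{-1}(\{I:I\subset J\})^*|\le4|J|$ for all $J\in\cD$. Indeed, let $j$ be least with $m^{-j}\le|J|$. The fixed intervals, the words of length $j$, and the longer words each have preimages inside a set of measure $|J|$. So $T_\pi$ has norm at most $2$ on scalar BMO, as in \cite[Theorem 2]{M1}.

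Now let $1<q<2$ and $f=\sum e_{d(I)}h_I$. Here $I$ runs through the words of length $1,\dots,m$, $d(I)$ is the first digit, and $e_d$ are the unit vectors of $\ell^q$. Then $\|f\|_{\BMO_{\ell^q}}=m^{1/2}$. On the other hand, $\|T_\pi f(t)\|_q^q$ is at least the number of digits that occur exactly once among the first $m$ digits of $t$. The mean of this number is at least $m/e$, so $\|T_\pi f\|_{\BMO_{\ell^q}}\ge(m/e)^{1/q}$. Placing copies of these examples in disjoint dyadic intervals gives one permutation that is bounded on BMO and unbounded on $\BMO_{\ell^q}$.

\head{Extension to Hardy spaces:}
For $0<p\le2$, let $H^p_X$ be the completion of the finite Haar sums in the quasi-norm $\rn{x_I1_I}_p$. By Kahane's inequality this is the space considered in \cite{M3}. Proposition 1 and Theorem 2 of that paper give
$$\|T_{p,\pi}\|_{H^p_X\to H^p_X}\le C_p\,\|T_{\pi^{-1}}\|_{\BMO\to\BMO}^{2/p-1}\ \|T_{2,\pi}\|_{H^2_X\to H^2_X}.$$
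Under (\ref{carl}), Theorem 3 bounds both factors when $X$ is a UMD space, for $\pi$ as well as for $\pi^{-1}$. We obtain

\begin{theorem}
If $\pi$ satisfies (\ref{carl}) and $X$ is a UMD space, then $T_{p,\pi}$ is an isomorphism on $H^p_X$ for every $0<p\le1$.
\end{theorem}

\end{document}
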